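# The φ-transform theorem for variable Besov-type spaces: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Zhuo and Yuan proved the φ-transform characterization of $B^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}(\mathbb R^n)$ for log-Hölder continuous exponents. We determine all measurable exponents for which their theorem holds. For log-Hölder $1/p$ the answer is an explicit doubling condition. It implies that the optimal modulus of continuity for $1/q$ is $1/\log\log(1/t)$, rather than $1/\log(1/t)$, and that some discontinuous $q$ are allowed. Under the optimal modulus we also prove the atomic decomposition, the Sobolev embedding, and the trace theorem in its exact range.

## 1. Results

### Setting

Throughout, $v=1/p\ge0$, $u=1/q\ge0$ and $s$ are bounded measurable real functions on $\mathbb R^n$. We write $u_+=\sup u$, $s_-=\inf s$, and so on. Put
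$$\langle x\rangle=1+|x|,\qquad x_{jk}=2^{-j}k,\qquad Q_{jk}=x_{jk}+[0,2^{-j})^n,\qquad \mathcal D_j=\{Q_{jk}:k\in\mathbb Z^n\}.$$
Let $\|\cdot\|_p$ be the Luxemburg quasi-norm of the modular $\varrho(f)=\int|f|^{p(x)}dx$. Here $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$.

For $F=(f_j)_{j\ge0}$ put
$$\|F\|_X=\inf\Big\{\sup_j\|2^{js}\lambda_j^{-u}f_j\|_p:\ \lambda_j>0,\ \sum_j\lambda_j\le1\Big\}.\tag{1}$$
Allowing $\sum\lambda_j\le C$, with $C\geq1$, changes (1) by a factor of at most $C^{u_+}$. Hence (1) is the $\ell^{q(\cdot)}(L^{p(\cdot)})$ quasi-norm of $(2^{js}f_j)$ defined by Almeida and Hästö [AH], whose modular is $\sum_j\inf\{\lambda>0:\varrho(\lambda^{-u}2^{js}f_j)\le1\}$.

Let $\mathcal G$ be the class of positive functions $\phi(x,r)$ satisfying, for some $c_1,c_2$,
$$c_1^{-1}\le\phi(x,r)/\phi(x,2r)\le c_1,\qquad \phi(x,r)\le c_2\phi(y,r)\ \text{ if }|x-y|\le r.$$
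Write $\phi(P)=\phi(x,r)$ for the cube $P$ with centre $x$ and side $\ell(P)=r$. For dyadic $P$ of side $2^{-j_P}$, set
$$F^P=(1_{j\ge j_P}\chi_Pf_j)_{j\ge0},\qquad \|F\|_{X^\phi}=\sup_P\phi(P)^{-1}\|F^P\|_X .$$

A pair of Schwartz functions $(\varphi,\Phi)$ is *admissible* if

- $\hat\varphi$ is supported in $\frac12\le|\xi|\le2$ and has no zero in $\frac35\le|\xi|\le\frac53$;
- $\hat\Phi$ is supported in $|\xi|\le2$ and has no zero in $|\xi|\le\frac53$.

Put $\varphi_0=\Phi$ and $\varphi_j=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$. The space $B^\phi=B^{s(\cdot),\phi}_{p(\cdot),q(\cdot)}$ of [YZY] consists of the $f\in\mathcal S'$ with
$$\|f\|_{B^\phi}=\|(\varphi_j*f)_j\|_{X^\phi}<\infty.$$

A *step sequence* is a sequence $g=(g_j)$ with $g_j=\sum_kg_{jk}\chi_{Q_{jk}}$. The step sequences in $X^\phi$ form the space $b^\phi$. (The coefficients used in [YZY] are $2^{-jn/2}g_{jk}$.)

Two admissible pairs are *dual* if $\sum_{j\ge0}\hat\varphi_j\hat\psi_j=1$. For dual pairs put
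$$(S_\varphi f)_{jk}=\varphi_j*f(x_{jk}),\qquad T_\psi g=\sum_j\sum_k2^{-jn}g_{jk}\,\psi_j(\cdot-x_{jk}).$$
We use the Frazier–Jawerth identity [FJ]: for $f\in\mathcal S'$, the $j$-th term of $T_\psi S_\varphi f$ is $\psi_j*\varphi_j*f$, and $T_\psi S_\varphi f=f$.

Consider three assertions.

- **(T)** For all dual pairs, and whichever admissible pair defines $B^\phi$, the maps $S_\varphi:B^\phi\to b^\phi$ and $T_\psi:b^\phi\to B^\phi$ are bounded.
- **(I)** All admissible pairs define the same space $B^\phi$, with equivalent quasi-norms.
- **(P)** For each admissible pair there is $a>0$ such that $\|((\varphi_j*f)_j)^*\|_{X^\phi}\lesssim\|f\|_{B^\phi}$.

Here $F^*$ is the sequence of Peetre maximal functions $f_j^*(x)=\sup_y|f_j(y)|\langle2^j(x-y)\rangle^{-a}$.

As usual, $h\in C^{\log}_{\rm loc}$ means $|h(x)-h(y)|\lesssim1/\log(e+1/|x-y|)$. The class $C^{\log}$ requires in addition $|h(x)-h_\infty|\lesssim1/\log(e+|x|)$.

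### Previous results

Yang, Zhuo and Yuan [YZY] prove (T) for every $\phi\in\mathcal G$ when $p,q\in C^{\log}$ and $s\in C^{\log}_{\rm loc}$. They also obtain (I), (P), an atomic decomposition and a Sobolev embedding. Their trace theorem assumes
$$s_--1/p_->(n-1)(1/p_--1)_+.$$

The case $\phi\equiv1$ of (I) and (P) goes back to [AH, D, KV]. For (I), the decay condition on $q$ is known to be superfluous in that case; see, for example, [BD]. Later work treats 2-microlocal weights [WYYZ, G], a variable Morrey index [DZ], and matrix weights [YYZ]. In all these papers, and in all others known to me, $1/q$ is at least locally log-Hölder continuous.

For $\phi\equiv1$ and $p,q,s\in C^{\log}$, Noi [N] proved the trace theorem when
$$\inf_{\mathbb R^n}\big[s-1/p-(n-1)(1/p-1)_+\big]>0.$$
He also used a pointwise moment condition for atoms. Borderline traces for constant exponents are studied in [J].

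### New results

Put $\tau_hF=(f_j(\cdot-2^{-j}h))_j$ and $W_j(E,\lambda)=\|2^{js}\lambda^{-u}\chi_E\|_p$. We introduce two conditions on the exponents.

- **(S)** There are $C,D$ such that $\|\tau_lg\|_X\le C\langle l\rangle^D\|g\|_X$ for all step sequences $g$ and all $l\in\mathbb Z^n$.
- **(D)** There are $A<\infty$ and a summable sequence $\varepsilon_j>0$ such that
$$W_j(3Q,\lambda)\le A\,W_j(Q,\lambda)\qquad(j\ge0,\ Q\in\mathcal D_j,\ \varepsilon_j\le\lambda\le1).$$

**Theorem 1.** Let $1/p$, $1/q$ and $s$ be bounded and measurable.

(a) If (S) holds, then (T), (I) and (P) hold for every $\phi\in\mathcal G$.

(b) If any one of (T), (I), (P) holds for $\phi\equiv1$, then (S) holds.

(c) (S) implies (D). If $1/p\in C^{\log}$, then (D) implies (S).

Thus, for $1/p\in C^{\log}$, the φ-transform theorem holds for all $\phi\in\mathcal G$ **if and only if** (D) holds.

Call $(p,q,s)$ *regular* if $1/p\in C^{\log}$, $s\in C^{\log}_{\rm loc}$, and
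$$\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\le\frac{C}{\log\log(e^e+1/|x-y|)}.\tag{2}$$
For integers $K,L\ge0$, a *$(K,L)$-atom* $a_{jk}$ is supported in $3Q_{jk}$ and satisfies $|\partial^\alpha a_{jk}|\le2^{j|\alpha|}$ for $|\alpha|\le K$. If $j\ge1$, its moments of order $<L$ must also vanish.

**Theorem 2.**

(a) Regular triples satisfy (D), and hence (T), (I) and (P). The following also hold for every $\phi\in\mathcal G$.

- Let $K>s_++\log_2c_1$ and $L>\sup\,[n(1/p-1)_+-s]$. Then $B^\phi$ is the set of sums $f=\sum g_{jk}a_{jk}$ of $(K,L)$-atoms with $g\in b^\phi$, and $\|f\|_{B^\phi}\approx\inf\|g\|_{X^\phi}$.
- If $(p_0,q,s_0)$ and $(p_1,q,s_1)$ are regular, $s_1\le s_0$ and $s_0-n/p_0=s_1-n/p_1$, then $B^{s_0(\cdot),\phi}_{p_0(\cdot),q(\cdot)}\hookrightarrow B^{s_1(\cdot),\phi}_{p_1(\cdot),q(\cdot)}$.

(b) The modulus in (2) is optimal. Let $\omega$ be a concave modulus of continuity with $\limsup_{t\to0}\omega(t)\log\log(1/t)=\infty$. Then there is $q$, equal to $1$ outside a compact set, with $|1/q(x)-1/q(y)|\le\omega(|x-y|)$, for which (T), (I) and (P) all fail when $\phi\equiv1$. They fail for every $1/p\in C^{\log}$ and every $s\in C^{\log}_{\rm loc}$.

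(c) Continuity is not necessary. For constant $s$ and constant $p<\infty$, (D) holds for $1/q(x)=2+\sin\log\log(e+1/|x|)$.

For traces let $d=n-1\ge1$ and $\tilde\phi(x',r)=\phi((x',r/2),r)$. Let $\tilde X$ and $\tilde B^{\tilde\phi}$ be the spaces on $\mathbb R^d$ with exponents $p(\cdot,0)$, $q(\cdot,0)$ and smoothness $\beta=(s-1/p)(\cdot,0)$. For fixed dual pairs define
$$\operatorname{Tr}f=\sum_j(\psi_j*\varphi_j*f)(\cdot,0)=\lim_{J\to\infty}(\kappa_J*f)(\cdot,0),\qquad \kappa_J=2^{Jn}(\Phi*\Psi)(2^J\cdot).$$
For bounded continuous $f$ this is the ordinary restriction.

**Theorem 3.** Let $(p,q,s)$ be regular, and put
$$\Gamma=\inf_{x'\in\mathbb R^{d}}\big[s-1/p-d(1/p-1)_+\big](x',0).$$

(a) If $\Gamma>0$, then for every $\phi\in\mathcal G$ the map $\operatorname{Tr}:B^\phi\to\tilde B^{\tilde\phi}$ is well defined and bounded, and it has a bounded linear right inverse.

(b) If $\|f(\cdot,0)\|_{\tilde B^1}\lesssim\|f\|_{B^1}$ for $f\in C_c^\infty$, then $\Gamma>0$.

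The necessity statements concern $\phi\equiv1$; they are not claimed for each individual $\phi$. We do not optimize the exponent $a$ in (P).

**Borrowed ideas.** Section 3 adapts arguments of Peetre and of Frazier and Jawerth [FJ]. For one fixed weight and constant exponents, the sufficiency of doubling is due to Bownik [B]. Enlarging $\lambda_j$ by a summable sequence, there $2^{-j}$, comes from [AH]. Lemma 6 is a version of the localization principle in [DHHR, §7.3].

## 2. Elementary facts

Averaging two sequences $\lambda$ in (1) shows that $X$ is a quasi-normed lattice.

It has the Fatou property. Suppose $0\le F^N\uparrow F$ and $\|F^N\|_X<1$, witnessed by $\lambda^N$. Along a subsequence, $\lambda^N_j\to\lambda_j\ge0$ for all $j$, with $\sum\lambda_j\le1$. By monotone convergence, the sequence $\lambda_j+\delta2^{-j-1}$ witnesses $\|F\|_X\le(1+\delta)^{u_+}$ for every $\delta>0$.

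Exhausting each orthant by dyadic cubes now gives $\|F\|_{X^1}\approx\|F\|_X$. The Aoki–Rolewicz theorem and the Fatou property give $r\in(0,1]$ such that
$$\Big\|\sum_i|F_i|\Big\|^r\lesssim\sum_i\|F_i\|^r\tag{3}$$
for countable sums in $X$, and hence in $X^\phi$.

Let $P^{(i)}$ be the $i$-th dyadic ancestor of $P$. The definition of $\mathcal G$ gives
$$\phi(P^{(i)})\lesssim c_1^i\phi(P),\qquad \phi(P+\ell(P)m)\lesssim\langle m\rangle^{2\log_2c_1}\phi(P).\tag{4}$$

Put $Z^iF=(f_{j-i})_{j\ge0}$, where $f_j=0$ for $j<0$. Since $s$ is bounded, $Z^{-1}$ is bounded on $X^\phi$. For $i\ge0$ we have $|(Z^iF)^P|\le Z^i|F^{P^{(i)}}|$, so
$$\|Z^iF\|_{X^\phi}\lesssim(2^{s_+}c_1)^i\|F\|_{X^\phi}.\tag{5}$$

Finally, for every constant $\nu>0$,
$$\varrho(\nu^{-v}f)=\nu^{-1}\varrho(f).\tag{6}$$
In particular, $\||Q|^{-v}\chi_Q\|_p=1$ for every cube $Q$.

## 3. Proof of Theorem 1(a)

Assume (S) and fix $\phi\in\mathcal G$. For a step sequence $g$,
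$$|(\tau_lg)^P|\le\sum_{|m|_\infty\le|l|_\infty}\tau_l|g^{P+\ell(P)m}|.$$
By (3) and (4), condition (S) therefore holds in $X^\phi$ too, with a larger $D$. Fix $a>D+n/r$. Since $g^*\lesssim\sum_l\langle l\rangle^{-a}\tau_l|g|$, we get
$$\|g^*\|_{X^\phi}\lesssim\|g\|_{X^\phi}\quad\text{for step sequences }g.\tag{7}$$

**Lemma 4.** If each $f_j\in\mathcal S'$ has spectrum in $|\xi|\le2^{j+1}$, then $\|F^*\|_{X^\phi}\lesssim\|F\|_{X^\phi}$.

*Proof.* Put $h_j=\sum_{Q\in\mathcal D_{j+N}}(\inf_Q|f_j|)\chi_Q$ and $H=(h_j)$. We claim that $F^*\le2H^*$ for a large $N=N(n,a)$. By scaling it suffices to treat $j=0$.

First let $f=f_0$ be a Schwartz function with spectrum in $|\xi|\le3$. Then $\nabla f=f*\nabla\kappa$ for a fixed $\kappa\in\mathcal S$, so $|\nabla f|^*\lesssim f^*$. The mean value theorem gives
$$f^*\le h_0^*+C2^{-N}f^*.$$
Since $f^*$ is finite, the claim follows when $C2^{-N}\le\frac12$.

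For general $f_0$, apply this to $f_0\,\zeta(\delta\,\cdot)$, where $\zeta\in\mathcal S$ has spectrum in the unit ball and $|\zeta|\le\zeta(0)=1$. The infima can only decrease, and we let $\delta\to0$.

Now $g=Z^NH$ is a step sequence with $g\le Z^N|F|$, and $H^*\le2^{Na}Z^{-N}(g^*)$. Apply (5) and (7). ∎

This proves (P).

Let $E_j$ denote averaging over the cubes of $\mathcal D_j$, and put $E^ig=(E_j|g_{j+i}|)_{j\ge0}$. Then $E^i=(E^1)^i$, and
$$E^1g\le\sum_{|l|_\infty\le1}Z^{-1}\tau_l|g|$$
for step sequences $g$. So for some real $\gamma$,
$$\|E^ig\|_X\lesssim2^{-i\gamma}\|g\|_X\qquad(i\ge1).\tag{8}$$
Since $(E^ig)^P\le E^i(g^P)$, the same bound holds in $X^\phi$.

Call $m_{jk}$ *$(K,L,M)$-molecules* if
$$|\partial^\alpha m_{jk}(x)|\le2^{j|\alpha|}\langle2^jx-k\rangle^{-M}\qquad(|\alpha|\le K)$$
and, for $j\ge1$, their moments of order $<L$ vanish.

**Proposition 5.** Assume (S) and (8). Let $K>s_++\log_2c_1$, $L+\gamma>0$ and $M>a+L+2n+1$. Let $\theta_0\in\mathcal S$, and let $\theta_j=2^{jn}\theta(2^j\cdot)$ for $j\ge1$, where $\theta\in\mathcal S$ has vanishing moments of order $<K$. If $g\in b^\phi$ and the $m_{jk}$ are $(K,L,M)$-molecules, then $f=\sum g_{jk}m_{jk}$ converges in $\mathcal S'$, and
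$$\|((\theta_j*f)_j)^*\|_{X^\phi}\lesssim\|g\|_{X^\phi}.$$
In particular, $\|f\|_{B^\phi}\lesssim\|g\|_{X^\phi}$ for every admissible pair.

*Proof.* Expand the factor of coarser scale by Taylor's formula and use the moments of the other factor. This gives the standard estimates (cf. [FJ, Appendix B])
$$|\theta_j*m_{j-i,k}(x)|\lesssim2^{-iK}\langle2^{j-i}x-k\rangle^{-a-n-1}\qquad(0\le i\le j),$$
$$|\theta_j*m_{j+i,k}(x)|\lesssim2^{-i(L+n)}\langle2^j(x-x_{j+i,k})\rangle^{-a-n-1}\qquad(i\ge1).$$
Summing, we obtain
$$\Big(\sum_{j',k}|g_{j'k}|\,|\theta_j*m_{j'k}|\Big)_j\lesssim G:=\sum_{i\ge0}2^{-iK}Z^i(g^*)+\sum_{i\ge1}2^{-iL}(E^ig)^*.$$
By (3), (5), (7) and (8), $\|G\|_{X^\phi}\lesssim\|g\|_{X^\phi}$.

Moreover, $G_j(y)\le\langle2^j(x-y)\rangle^aG_j(x)$. Hence $G^*=G$, and $G_0$ is finite everywhere. Take $j=0$ and $x=0$, and let $\theta_0$ range over $\mathcal S$. The implicit constant is then a Schwartz seminorm of $\theta_0$, so the series converges in $\mathcal S'$. The asserted bound follows from $G^*=G$. ∎

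The functions $2^{-jn}\psi_j(\cdot-x_{jk})$ are fixed multiples of molecules for all $K,L,M$. So $T_\psi$ is bounded into the space $B^\phi$ of any admissible pair. By Lemma 4, $S_\varphi$ is bounded on the space defined by $(\varphi,\Phi)$ itself.

Every admissible pair has a dual pair [FJ, pp. 130–131]. Thus $f=T_\psi S_\varphi f$ gives (I), and (T) follows. ∎

## 4. Proof of Theorem 1(b)

Here $\phi\equiv1$. Since $T_\psi S_\varphi$ is the identity, (T) implies (I). So assume (I) or (P).

**Step 1: translations of band-limited sequences.** Let $\Omega=\overline B(e_1,\frac1{20})$. Let $\mathcal F$ be the set of finitely nonzero sequences $F$ of Schwartz functions with $f_0=0$ and $\operatorname{supp}\hat f_j\subset2^j\Omega$. We claim that, for some $D$,
$$\|\tau_hF\|_X\lesssim\langle h\rangle^D\|F\|_X\qquad(F\in\mathcal F,\ h\in\mathbb R^n).\tag{9}$$

Choose an admissible pair with $\hat\varphi=1$ on $\frac35\le|\xi|\le\frac53$, with $\hat\varphi$ supported in $\frac59\le|\xi|\le\frac95$, and with $\hat\Phi$ supported in $|\xi|\le\frac95$. For $F\in\mathcal F$ and $f=\sum f_j$, we have $\varphi_j*f=f_j$ for all $j$. Thus (P) gives (9) at once.

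Now assume (I). Let $Y$ be the Fréchet space of smooth functions supported in $\overline B(e_1,\frac1{16})$. For $F\in\mathcal F$, the linear map
$$\Lambda_F:Y\to X,\qquad \Lambda_Fm=\big((m(2^{-j}\cdot)\hat f_j)^\vee\big)_j,$$
is continuous, because $\mathcal S\hookrightarrow L^{p(\cdot)}$.

Fix $m\in Y$. For small $\delta>0$, replacing $\hat\varphi$ by $\hat\varphi+\delta m$ gives another admissible pair. The Littlewood–Paley pieces of $f$ for that pair are $F+\delta\Lambda_Fm$. By (I), $\|\Lambda_Fm\|_X\le C_m\|F\|_X$.

By the Banach–Steinhaus theorem, which does not require a locally convex target [R, Theorem 2.6], the family $\{\Lambda_F:\|F\|_X\le1\}$ is equicontinuous. So for some $D$,
$$\|\Lambda_Fm\|_X\lesssim\|m\|_{C^D}\|F\|_X.$$
Taking $m=e^{-ih\cdot\xi}m_0$, where $m_0\in Y$ equals $1$ on $\Omega$, proves (9).

**Step 2: absorbing the tails.** Choose $\zeta\in\mathcal S$ with spectrum in $B(0,\frac1{20})$ such that $\zeta\ge0$ everywhere and $\zeta\ge1$ on $[0,1]^n$. Let $g\ge0$ be a step sequence with finitely many nonzero coefficients and $g_0=0$. Put
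$$f_j(x)=e^{i2^jx_1}\sum_kg_{jk}\zeta(2^jx-k).$$
Then $F\in\mathcal F$, and $g\le|F|\lesssim\sum_l\langle l\rangle^{-M}\tau_lg$ for every $M$. By (9),
$$\|\tau_lg\|_X\le\|\tau_lF\|_X\lesssim\langle l\rangle^D\|F\|_X.$$

Let $G=\sum_{|l|_\infty\le2^{N-2}}\tau_lg$, and fix $M>D+n/r$. By (3),
$$\|F\|_X^r\le C\|G\|_X^r+C\sum_{|l|_\infty>2^{N-2}}\langle l\rangle^{(D-M)r}\,\|F\|_X^r,$$
with $C$ independent of $N$ and $g$. Since $\|F\|_X<\infty$, we can fix $N\ge2$, independent of $g$, so that the last term is absorbed. Hence
$$\|\tau_lg\|_X\lesssim\langle l\rangle^D\|G\|_X.\tag{10}$$

**Step 3: changing scale.** Let $h\ge0$ be any step sequence with finitely many nonzero coefficients. Put $c=2^{N-1}(1,\dots,1)$. Define $g_{j+N,\,2^Nk+c}=h_{jk}$, and let all other coefficients of $g$ vanish. Then
$$G\le Z^Nh,\qquad Z^N\tau_lh=\sum_{m\in\{0,\dots,2^N-1\}^n}\tau_{2^Nl+m-c}\,g.$$
Now (10) and the boundedness of $Z^{\pm N}$ give $\|\tau_lh\|_X\lesssim\langle l\rangle^D\|h\|_X$. The Fatou property extends this to all step sequences. ∎

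## 5. Proof of Theorem 1(c)

### (S) implies (D)

By (S), there is $C_0$ such that
$$\|(t_j\chi_{3Q_j})_j\|_X\le C_0\|(t_j\chi_{Q_j})_j\|_X\qquad(t_j\ge0,\ Q_j\in\mathcal D_j).\tag{11}$$
Put $A=2^{u_++1}C_0$. Call $\lambda\in(0,1]$ *bad for $j$* if $W_j(3Q,\lambda)>A\,W_j(Q,\lambda)$ for some $Q\in\mathcal D_j$. Let $\delta_j$ be the supremum of these $\lambda$, with $\delta_j=0$ if there are none.

Suppose $\sum\delta_j>1$. Then there are a finite set $J$ and bad numbers $\lambda_j$, $j\in J$, with $1<\sum_J\lambda_j\le2$. Let $Q_j$ be corresponding cubes. Put $t_j=1/W_j(Q_j,\lambda_j)$ for $j\in J$, and $t_j=0$ otherwise.

The right side of (11) is then at most $2^{u_+}C_0=A/2$. On the other hand, any positive sequence $\mu$ with $\sum\mu_j\le1$ has $\mu_j<\lambda_j$ for some $j\in J$. For this $j$,
$$t_jW_j(3Q_j,\mu_j)\ge t_jW_j(3Q_j,\lambda_j)>A.$$
So the left side of (11) is at least $A$, a contradiction.

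Thus $\sum\delta_j\le1$, and (D) holds with $\varepsilon_j=\delta_j+2^{-j}$.

### (D) implies (S) when $v\in C^{\log}$

For $c=(c_k)_{k\in\mathbb Z^n}$ put
$$[c]_j=\inf\Big\{\sup_k\nu_k^{-v(x_{jk})}|c_k|:\ \nu_k>0,\ \sum_k\nu_k\le1\Big\}.$$
For constant $p$ this is the $\ell^p$ quasi-norm.

**Lemma 6.** Let $v\in C^{\log}$. Uniformly in $j\ge0$, and for some $D$,
$$\|f\|_p\approx\big[(\|f\chi_{Q_{jk}}\|_p)_k\big]_j,\qquad [(c_{k-l})_k]_j\lesssim\langle l\rangle^D[c]_j,\qquad \|\chi_{Q_{jk}}\|_p\approx2^{-jnv(x_{jk})}.$$

*Proof.* By (6) and the additivity of $\varrho$,
$$\|f\|_p=\inf_\nu\sup_k\|\nu_k^{-v}f\chi_{Q_{jk}}\|_p.$$
In this infimum, and in the one defining $[c]_j$, we may require $\nu_k\gtrsim\langle k\rangle^{-n-1}$ at the cost of a constant factor. Then $\log(1/\nu_k)\lesssim j+\log(e+|x_{jk}|)$.

With $t=|x-y|$, we have
$$j\log2\le\log(e+2^jt)+\log(e+1/t),\qquad \log(e+|x|)\le\log(e+|y|)+\log(e+t).$$
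Together with $v\in C^{\log}$, these give
$$\big(j+\log(e+|x|)\big)\,|v(x)-v(y)|\lesssim\log(e+2^jt).$$
Hence, for all $y$,
$$\nu_k^{-|v(x_{jk})-v(y)|}\le(e+2^j|x_{jk}-y|)^D.$$
Taking $y\in Q_{jk}$ proves the first assertion, and taking $y=x_{j,k+l}$ proves the second. The third follows from (6), since $2^{jnv}\approx2^{jnv(x_{jk})}$ on $Q_{jk}$. ∎

Assume (D). Replace $\varepsilon_j$ by $\min\{1,\,2^{-j}+\sum_{i\le j}2^{i-j}\varepsilon_i\}$. This sequence is summable. Condition (D) persists with a larger $A$, because the only new cases have $\lambda=1$ and involve finitely many $j$. We may thus assume $\varepsilon_0=1$, $\varepsilon_j\le1$ and $\varepsilon_{j-1}\le2\varepsilon_j$.

We claim that, for some $D'$,
$$W_j(Q_{j,k+l},\lambda)\lesssim\langle l\rangle^{D'}W_j(Q_{jk},\lambda)\qquad(\varepsilon_j\le\lambda\le1).\tag{12}$$
For $0\le i\le j$ put $\mu_i=\min\{1,2^{j-i}\lambda\}\in[\varepsilon_i,1]$. Let $Q_i\in\mathcal D_i$ be the ancestors of a cube in $\mathcal D_j$. We have $Q_i\subset Q_{i-1}\subset3Q_i$, and consecutive weights $2^{is}\mu_i^{-u}$ are comparable. So (D) gives
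$$W_{i-1}(Q_{i-1},\mu_{i-1})\approx W_i(Q_i,\mu_i).$$

Let $m\ge0$ be the least integer with $2^m\ge|l|_\infty$. Pass to the ancestors of both cubes in (12) at level $\max\{j-m,0\}$. If $m\le j$, these ancestors are equal or adjacent, and (D) compares them. If $m>j$, both are unit cubes and $W_0(\cdot,1)=1$ on each. The total loss is at most $C^{2m+1}$, which proves (12).

For a step sequence, Lemma 6 gives
$$\|2^{js}\lambda^{-u}g_j\|_p\approx\big[(g_{jk}W_j(Q_{jk},\lambda))_k\big]_j.\tag{13}$$
By (12), (13) and the second assertion of Lemma 6,
$$\|2^{js}\lambda^{-u}(\tau_lg)_j\|_p\lesssim\langle l\rangle^{D+D'}\|2^{js}\lambda^{-u}g_j\|_p\qquad(\varepsilon_j\le\lambda\le1).$$
Given $(\lambda_j)$ as in (1), apply this with $\lambda=\max\{\lambda_j,\varepsilon_j\}$. These numbers have sum at most $1+\sum\varepsilon_j$, so (S) follows. ∎

## 6. Proof of Theorem 2

### Part (a)

Let $(j+1)^{-2}\le\lambda\le1$ and $Q\in\mathcal D_j$. On $3Q$ the oscillation of $s$ is $O(1/(j+1))$. By (2), the oscillation of $u$ is $O(1/\log(j+2))$. Therefore
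$$2^{js}\lambda^{-u}\ \text{ is comparable to a constant on }3Q.\tag{14}$$
By Lemma 6, $\|\chi_{3Q}\|_p\approx\|\chi_Q\|_p$. This proves (D) with $\varepsilon_j=(j+1)^{-2}$.

From (13) and (14) we also obtain, for step sequences,
$$\|g\|_X\approx\inf_\lambda\sup_j\Big[\big(2^{j(s-nv)(x_{jk})}\lambda_j^{-u(x_{jk})}g_{jk}\big)_k\Big]_j.\tag{15}$$
Indeed, on both sides we may replace $\lambda_j$ by $\max\{\lambda_j,(j+1)^{-2}\}$.

**Sobolev embedding.** With $s-nv$ fixed, the right side of (15) does not increase when $v$ decreases. Apply this to each $g^P$ and use (T).

For atoms and traces we need an explicit $\gamma$ in (8).

**Lemma 7.** For a regular triple, (8) holds with $\gamma=\inf(s-\sigma)$, where $\sigma=n(v-1)_+$.

*Proof.* Let $Q\in\mathcal D_j$, and let $h\ge0$ be constant on the cubes of $\mathcal D_{j+i}$. We first show that
$$\|\chi_QE_jh\|_p\lesssim\|2^{i\sigma}h\chi_Q\|_p.\tag{16}$$
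Normalize the right side to be $1$, and put $H=2^{i\sigma-jnv}h$ on $Q$. By (6), the mean of $H^p$ over $Q$ is at most $1$.

On each cube of $\mathcal D_{j+i}$, the function $2^{i\sigma}$ is comparable to a constant. Lemma 6 therefore gives $2^{i\sigma}h\lesssim2^{(j+i)nv}$ on $Q$, that is, $H\lesssim2^{inv}$.

Where $p\ge1$, we have $\sigma=0$ and $H\le1+H^p$. Where $p<1$, we have $H=H^pH^{1-p}\lesssim2^{i\sigma}H^p$. In both cases
$$2^{-jnv}h=2^{-i\sigma}H\lesssim1+H^p.$$
Averaging over $Q$ and using $\|\chi_Q\|_p\approx2^{-jnv}$ on $Q$ proves (16).

Given $\lambda$ as in (1), put $\mu_j=\max\{\lambda_{j+i},(j+1)^{-2}\}$, so that $\sum\mu_j\le3$. By (14) and (16),
$$\big\|2^{js}\mu_j^{-u}\chi_QE_j|g_{j+i}|\big\|_p\lesssim2^{-i\gamma}\big\|2^{(j+i)s}\lambda_{j+i}^{-u}g_{j+i}\chi_Q\big\|_p$$
for every $Q\in\mathcal D_j$. The first assertion of Lemma 6 removes $\chi_Q$ from both sides, and (8) follows. ∎

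**Atoms.** Atoms are fixed multiples of molecules. So Proposition 5 and Lemma 7 give $\|\sum g_{jk}a_{jk}\|_{B^\phi}\lesssim\|g\|_{X^\phi}$.

Conversely, choose $\theta_0\in C_c^\infty(B(0,1))$ with $\hat\theta_0\ne0$ on $|\xi|\le2$. Put $\theta=\Delta^L\theta_0$ and $\theta_j=2^{jn}\theta(2^j\cdot)$ for $j\geq1$. Given dual pairs, the formula $\hat\varphi'_j=\hat\varphi_j\hat\psi_j/\hat\theta_j$ defines an admissible pair, and
$$f=\sum_{j,k}\int_{Q_{jk}}\theta_j(\cdot-y)\,\varphi'_j*f(y)\,dy.$$
Each term is an atom times $g_{jk}=C\sup_{Q_{jk}}|\varphi_j'*f|$. Lemma 4 and (I) give $\|g\|_{X^\phi}\lesssim\|f\|_{B^\phi}$.

### Part (b)

Put
$$b(x)=\big(1-\operatorname{dist}(x,Q_{0,10e_1})\big)_+,\qquad u(x)=1+\sup_{j\ge1}\omega(2^{-j})\,b(2^jx).$$
By concavity, $\omega(2^{-j})\min\{1,2^jt\}\le\omega(t)$. So $u$ has modulus $\omega$, and $u=1$ outside a compact set.

The function $b$ vanishes unless $9<x_1<12$. Hence $u=1$ on $Q_{j,8e_1}$ and $u=1+\omega(2^{-j})$ on $Q_{j,10e_1}$, for $j\geq 1$. For $v\in C^{\log}$ and $s\in C^{\log}_{\rm loc}$, it follows that
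$$W_j(Q_{j,10e_1},\lambda)\approx\lambda^{-\omega(2^{-j})}\,W_j(Q_{j,8e_1},\lambda).$$

Suppose (D) holds. Applying it twice gives $\omega(2^{-j})\log(1/\varepsilon_j)\le C$ whenever $\varepsilon_j\le1$. Put $\Sigma=\sum\varepsilon_j$. For each $N$, some $j\in[1,N]$ has $\varepsilon_j\le\Sigma/N$. Therefore
$$\omega(2^{-N})\log(N/\Sigma)\le C\qquad(N>\Sigma).$$
Since $\omega$ is monotone, this contradicts the hypothesis on $\omega$. So (D) fails, and by Theorem 1 so do (T), (I) and (P).

### Part (c)

The function $U(t)=\log\log(e+1/t)$ satisfies $|U'(t)|\le1/(t\log(e+1/t))$. For $j\ge1$, this is $O(2^j/j)$ when $t\ge2^{-j}$, and $O(1/(jt))$ when $t\le2^{-j}$. So for each $Q\in\mathcal D_j$ there is a constant $u_Q$ with
$$|u(x)-u_Q|\lesssim j^{-1}\log(e+2^{-j}/|x|)\qquad(x\in3Q).$$

For $(j+1)^{-2}\le\lambda\le1$, the function $\lambda^{u_Q-u(x)}$ thus lies between $(e+2^{-j}/|x|)^{-\delta_j}$ and $(e+2^{-j}/|x|)^{\delta_j}$, where $\delta_j\lesssim j^{-1}\log(j+1)$. Once $p\delta_j\le n/2$, the means of its $p$-th power over $Q$ and over $3Q$ are both comparable to $1$. This gives (D) for large $j$. For the remaining $j$, take $\varepsilon_j=2$. ∎

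## 7. Proof of Theorem 3

The exponents on $\mathbb R^d$ are regular, and $\tilde\phi$ belongs to the class $\mathcal G$ of $\mathbb R^d$. So the preceding results apply in both dimensions.

For a step sequence $h$ on $\mathbb R^d$, define $\iota h$ on $\mathbb R^n$ by $(\iota h)_{j,(k,0)}=h_{jk}$, with all other coefficients zero. On the hyperplane, $s-nv=\beta-dv$. Thus (15) gives $\|\iota h\|_X\approx\|h\|_{\tilde X}$.

If $P=P'\times[0,\ell(P))$, then $(\iota h)^P=\iota(h^{P'})$. For all other dyadic $P$, $(\iota h)^P=0$. Hence
$$\|\iota h\|_{X^\phi}\approx\|h\|_{\tilde X^{\tilde\phi}}.\tag{17}$$

### Boundedness

Let $g=S_\varphi f$, and put $h_{jk}=\sum_{i\in\mathbb Z}\langle i\rangle^{-M}|g_{j,(k,i)}|$ with $M$ large. Then
$$\iota h\le\sum_i\langle i\rangle^{-M}\tau_{-ie_n}|g|.$$
By (17), (3), (S) in $X^\phi$, and (T), we get $\|h\|_{\tilde X^{\tilde\phi}}\lesssim\|f\|_{B^\phi}$.

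For each $(j,k)$, the function
$$x'\mapsto\sum_i2^{-jn}g_{j,(k,i)}\,\psi_j\big((x',0)-x_{j,(k,i)}\big)$$
is $Ch_{jk}$ times a $(K,0,M)$-molecule on $\mathbb R^d$. The sum of these functions over $k$ is $(\psi_j*\varphi_j*f)(\cdot,0)$.

By Lemma 7, (8) holds on $\mathbb R^d$ with $\gamma=\Gamma>0$. So Proposition 5 applies with $L=0$. It shows that the series $\operatorname{Tr}f$ converges in $\mathcal S'(\mathbb R^d)$ and that $\|\operatorname{Tr}f\|_{\tilde B^{\tilde\phi}}\lesssim\|f\|_{B^\phi}$.

### Right inverse

Take dual pairs $\varphi',\psi'$ on $\mathbb R^d$, and $\eta\in\mathcal S(\mathbb R)$ with $\eta(0)=1$ and spectrum in $[-1,1]$. For $f\in\tilde B^{\tilde\phi}$ put
$$f_j=\psi_j'*\varphi'_j*f,\qquad F_j(x)=f_j(x')\eta(2^jx_n),\qquad \operatorname{Ext}f=\sum_jF_j.$$
Up to a constant, this is a molecular sum with coefficients $\iota S_{\varphi'}f$, and all moments vanish for $j\ge1$. By Proposition 5 and (17), $\operatorname{Ext}:\tilde B^{\tilde\phi}\to B^\phi$ is bounded.

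The function $\hat\kappa_J$ equals $1$ for $|\xi|\le2^J$ and vanishes for $|\xi|\ge2^{J+1}$. So, for $J\ge2$,
$$(\kappa_J*\operatorname{Ext}f)(\cdot,0)=\sum_{j\le J-2}f_j+\sum_{|j-J|\le1}(\kappa_J*F_j)(\cdot,0).$$
The last sum has spectrum in $|\xi'|\ge2^{J-2}$. Since $f$ is tempered, it is bounded by $C2^{JC}\langle x'\rangle^C$. It therefore tends to $0$ in $\mathcal S'$, and $\operatorname{Tr}\operatorname{Ext}f=f$.

### Necessity

Assume the inequality in (b). Fix $N\ge1$ and a dyadic rational point $x_0\in\mathbb R^d$. Choose $J\ge N$ with $x_0\in2^{-J}\mathbb Z^d$. Put
$$\mathcal I=\{J+1,\dots,J+N\},\qquad \mathcal I'=\mathcal I+2N.$$
Let $p_0,q_0,v_0,\beta_0$ be the values of the exponents at $x_0$. All constants below are independent of $N$, $J$ and $x_0$.

**Freezing the exponents.** Let $g$ be a step sequence with levels in $(J,J+3N]$, supported in $|x'-x_0|_\infty\le2^{1-J}$. Then
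$$\|g\|_{\tilde X}\approx\big\|(2^{j\beta_0}\|g_j\|_{p_0})_j\big\|_{\ell^{q_0}}.\tag{18}$$
Indeed, there are at most $3N$ levels and $O(2^{3Nd})$ cubes on each. So in (15) we may require $\lambda_j\gtrsim1/N$ and $\nu_k\gtrsim2^{-3Nd}$ for the indices involved. On the support, $\beta$ and $v$ oscillate by $O(1/J)$, and $u$ by $O(1/\log(J+2))$. Since $N\le J$ and $j\le4J$, all exponents in (15) may be replaced by their values at $x_0$.

**A test inequality.** Fix $K$ and $L$ large, and choose two auxiliary functions:

- $\eta\in C_c^\infty(-1,1)$, with $\eta(0)=1$ and vanishing moments of order $<L$;
- a real even $\theta\in C_c^\infty((-\frac14,\frac14)^d)$, equal to $1$ on a ball $V$ centred at $0$, with vanishing moments of order $<K$.

Put $\theta_i=2^{id}\theta(2^i\cdot)$.

Suppose $h_j\in C_c^\infty(\mathbb R^d)$, $j\in\mathcal I'$, satisfy $|\partial^\alpha h_j|\le2^{j|\alpha|}H_j$ for $|\alpha|\le K$, where $H$ is a step sequence as in (18) with levels in $\mathcal I'$. Put
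$$f(x)=\sum_{j\in\mathcal I'}h_j(x')\eta(2^jx_n),\qquad h=f(\cdot,0)=\sum_{j\in\mathcal I'}h_j.$$
Split each $h_j$ with a smooth partition of unity at scale $2^{-j}$. This writes $f$ as a sum of $(K,L)$-atoms whose coefficients are $\lesssim\iota\sum_{|l|_\infty\le1}\tau_lH$. Hence
$$\|h\|_{\tilde B^1}\lesssim\|f\|_{B^1}\lesssim\|H\|_{\tilde X}.$$

Now apply Proposition 5 to $h=T_{\psi'}S_{\varphi'}h$, and use (18) on both sides. For any points $y_i\in\{x_0,\,x_0+2^{-i}e_1\}$, we get
$$\big\|\big(2^{i(\beta_0-dv_0)}\,\theta_i*h(y_i)\big)_{i\in\mathcal I}\big\|_{\ell^{q_0}}\lesssim\big\|\big(2^{j\beta_0}\|H_j\|_{p_0}\big)_{j\in\mathcal I'}\big\|_{\ell^{q_0}}.\tag{19}$$

**First test.** Take $h_j=2^{jd}\zeta(2^j(\cdot-x_0))$, where $\zeta\in C_c^\infty(V)$ and $\int\zeta=1$. Then $\theta_i*h(x_0)=N2^{id}$ for $i\in\mathcal I$, and we can take $\|H_j\|_{p_0}\lesssim2^{jd(1-v_0)}$. Put $\alpha_0=\beta_0+d(1-v_0)$. Since $\mathcal I'=\mathcal I+2N$, (19) gives
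$$N\le C\,2^{2N\alpha_0}.\tag{20}$$

**Second test.** For every $j\in\mathcal I'$, take
$$h_j=\sum_{i\in\mathcal I}2^{idv_0}\,\theta\big(2^i(\cdot-x_0)-e_1\big).$$
The summands are supported in the disjoint cubes $x_0+2^{-i}(e_1+[-\frac14,\frac14)^d)$. Each of these is a union of dyadic cubes of level $j$. So we can take $\|H_j\|_{p_0}\lesssim N^{v_0}$. Also
$$\theta_i*h(x_0+2^{-i}e_1)=N2^{idv_0}\|\theta\|_2^2\qquad(i\in\mathcal I).$$
Now (19) gives
$$N^{1-v_0}\le C\,2^{2N\beta_0}.\tag{21}$$

**Conclusion.** Taking one fixed $N>C$ in (20) gives $\alpha_0\ge\delta>0$, with $\delta$ independent of $x_0$. If $d(1-v_0)\le\delta/2$, then $\beta_0\ge\delta/2$. Otherwise (21), with a fixed $N$ such that $N^{\delta/(2d)}>C$, gives $\beta_0\ge\delta'>0$.

Thus
$$\beta_0-d(v_0-1)_+=\min\{\beta_0,\alpha_0\}\ge\min\{\delta/2,\delta'\}$$
at every dyadic rational point. By continuity, $\Gamma>0$. ∎

## References

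- [AH] A. Almeida, P. Hästö, *Besov spaces with variable smoothness and integrability*, J. Funct. Anal. 258 (2010).
- [B] M. Bownik, *Atomic and molecular decompositions of anisotropic Besov spaces*, Math. Z. 250 (2005).
- [BD] S. Ben Mahmoud, D. Drihem, *Continuous characterization of Besov spaces of variable smoothness and integrability*, arXiv:1810.04795.
- [D] D. Drihem, *Atomic decomposition of Besov spaces with variable smoothness and integrability*, J. Math. Anal. Appl. 389 (2012).
- [DHHR] L. Diening, P. Harjulehto, P. Hästö, M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Springer, 2011.
- [DZ] D. Drihem, Z. Zeghad, *Variable Besov-type spaces*, arXiv:2101.06670.
- [FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990).
- [G] H. F. Gonçalves, *Non-smooth atomic decomposition of variable 2-microlocal Besov-type and Triebel–Lizorkin-type spaces*, arXiv:2011.08490.
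- [J] J. Johnsen, *Traces of Besov spaces revisited*, arXiv:1703.07674.
- [KV] H. Kempka, J. Vybíral, *Spaces of variable smoothness and integrability: characterizations by local means and ball means of differences*, arXiv:1103.5357.
- [N] T. Noi, *Trace and extension operators for Besov spaces and Triebel–Lizorkin spaces with variable exponents*, arXiv:1410.1185.
- [R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
- [WYYZ] S. Wu, D. Yang, W. Yuan, C. Zhuo, *Variable 2-microlocal Besov–Triebel–Lizorkin-type spaces*, Acta Math. Sin. (Engl. Ser.) 34 (2018).
- [YYZ] D. Yang, W. Yuan, Z. Zeng, *Matrix-weighted variable Besov spaces*, arXiv:2509.07786.
- [YZY] D. Yang, C. Zhuo, W. Yuan, *Besov-type spaces with variable smoothness and integrability*, J. Funct. Anal. 269 (2015); arXiv:1503.04512.
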